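\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\noindent\textit{Proof: }}{{\hfill $\Box$}\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{reduction}{Rule}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{\textbf{Almost linear vertex kernels for cograph edge modification problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cograph edge-edition problem asks whether a graph can be made $P_4$-free by changing the adjacency of at most $k$ pairs of vertices. In the edge-deletion and edge-completion problems, only one kind of change is allowed. Guillemot, Paul and Perez gave kernels with $O(k^3)$ vertices for the three problems. Crespelle, Pellerin and Thomass\'e later obtained $O(k^2\log k)$ vertices for edition and suggested that a quadratic bound should be reachable. We show that all three problems have almost linear vertex kernels: $O(k\log k)$ vertices for edition, and $O(k\log^5 k\log\log k)$ vertices for deletion and completion. The algorithms are deterministic and use a single rule, which removes a vertex without changing the optimum. We also prove that every graph at edit distance $k$ from the cographs has an induced subgraph on $O(k)$ vertices at the same distance.
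\end{abstract}

\section{Introduction}

Edge modification problems measure how far a graph is from a class of graphs, by counting the edges that must be added or removed to reach the class. They are NP-hard for most classes of interest, and much work has gone into their parameterized complexity (see the survey~\cite{CDFG23}). This paper is about the class of \emph{cographs}, the graphs with no induced path on four vertices.

\medskip
\noindent
\textsc{Parameterized cograph edge-edition}\\
\textbf{Input:} A graph $G=(V,E)$.\\
\textbf{Parameter:} A non-negative integer $k$.\\
\textbf{Question:} Can $G$ be turned into a cograph by adding or removing at most $k$ edges?

\medskip
\noindent
The \emph{edge-deletion} problem allows only removals, and the \emph{edge-completion} problem only additions.

The three problems are fixed parameter tractable by a theorem of Cai~\cite{Cai96}. Guillemot, Paul and Perez~\cite{GPP10} (see also the journal version with Havet~\cite{GHPP13}) proved that they have kernels with $O(k^3)$ vertices. For longer forbidden paths, polynomial kernels do not exist unless $NP\subseteq coNP/poly$~\cite{CC15}. Crespelle, Pellerin and Thomass\'e~\cite{CPT24} lowered the bound for cograph edition to $O(k^2\log k)$. Removing their logarithmic factor is listed as an open problem by Lafond and Sarrazin~\cite{LS26}. For deletion and completion, we know of no published bound below the cubic one.

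We obtain $O(k\log k)$ vertices for edition (Theorem~\ref{th:edition}) and $O(k\log^5k\log\log k)$ vertices for deletion and completion (Theorem~\ref{th:deletion}). The earlier kernels detect pairs that must be modified, and they truncate classes of twins at $k+1$ vertices, which may leave $\Omega(k)$ classes of that size. We never modify a pair. Instead, we compute an approximate solution and use it to mark a small set that contains every vertex whose removal would lower the optimum. Any unmarked vertex can then be discarded.

Several ingredients come from earlier work. Two are from~\cite{GPP10}: letting a set of vertices copy its cheapest member, and finding a $P_4$ from two alternating nodes of a cotree. Repairing a set that is almost a module by means of one untouched vertex is the key idea of~\cite{CPT24}. Giving private witnesses to each modified pair is in the spirit of the conflict packing kernels of~\cite{PPT16}. We also use heavy paths~\cite{ST83}, an ordering by degrees similar to the one known for tournaments~\cite{CFR10}, and two approximation algorithms~\cite{ENSS98,KT02}.

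\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} introduces our approximate solutions, called drafts. Section~\ref{sec:critical} shows how a draft locates the vertices that must be kept. Section~\ref{sec:kernels} computes a good draft and derives the kernels.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Graphs are finite and simple. For $G=(V,E)$ we put $n=|V|$, and we write $G(xy)=1$ if $xy\in E$ and $G(xy)=0$ otherwise. For a function $\mu$ on $V$ and $A\subseteq V$, we put $\mu(A)=\sum_{v\in A}\mu(v)$. In asymptotic bounds, every logarithm is taken to be at least $1$.

Fix one of the three problems. A \emph{solution} of $G$ is a cograph $H$ on $V$ obtained from $G$ by allowed changes. Its \emph{cost} is $|E\vartriangle E(H)|$, and $\opt(G)$ is the minimum cost of a solution. Solutions restrict to induced subgraphs, so
\begin{equation}\label{eq:super}
\textstyle\sum_i\opt(G[V_i])\leqslant\opt(G)\qquad\text{for pairwise disjoint sets }V_i\subseteq V.
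\end{equation}
A vertex $p$ is \emph{critical} if $\opt(G-p)<\opt(G)$.

In a rooted tree, a node is its own ancestor and descendant, whereas \emph{above} and \emph{below} are strict. We write lca for least common ancestor.

\subsection{Kernelization and approximation}

A \emph{kernel with $h(k)$ vertices} is a polynomial time algorithm that maps an instance $(G,k)$ to an equivalent instance with at most $h(k)$ vertices. Our kernels do not increase the parameter. They rely on the following two deterministic algorithms.

\begin{theorem}[Uniform metric labeling~\cite{KT02}]\label{th:KT}
Consider a graph, a finite set of labels, and a non-negative cost $c(v,i)$ for each vertex $v$ and label $i$. The cost of a labeling $\ell$ is $\sum_v c(v,\ell(v))$ plus the number of edges whose ends have different labels. A labeling of at most twice the minimum cost can be found in polynomial time.
\end{theorem}

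\begin{theorem}[Subset feedback arc set~\cite{ENSS98}]\label{th:ENSS}
Consider a digraph on $n$ vertices with arc weights at least $1$, in which some arcs are special. In polynomial time one can find a set of arcs that meets every directed cycle through a special arc, and whose weight is within a factor $O(\log n\log\log n)$ of the minimum.
\end{theorem}

\subsection{Modules, cographs and drafts}

A set $M$ of vertices is a \emph{module} if all its vertices have the same neighbours outside $M$. Cographs are closed under induced subgraphs and complementation. They are also closed under \emph{substitution}, which replaces a module by any cograph with the same outside neighbours. A graph is a cograph if and only if it has a binary \emph{cotree}~\cite{CLS81}. This is a rooted binary tree whose leaves are the vertices and whose internal nodes are labelled $0$ (parallel) or $1$ (series), two vertices being adjacent exactly when their lca has label $1$. The leaves under the lca of two non-adjacent vertices give the following.

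\begin{observation}\label{obs:common}
Two non-adjacent vertices $u,u'$ of a cograph lie in a module whose outside neighbours are exactly the common neighbours of $u$ and $u'$.
\end{observation}

A draft is a cotree that may leave some sets of vertices unresolved.

\begin{definition}
A \emph{draft} of $G$ is a rooted tree $T$ whose leaves, called \emph{bags}, partition $V$, and whose internal nodes have two children and a label in $\{0,1\}$. For $x,y$ in distinct bags, $T(xy)$ is the label of the lca of their bags. Let $F$ be the set of such pairs with $T(xy)\neq G(xy)$. We require that changing the pairs of $F$ is allowed in the problem at hand.

The \emph{mass} $m(v)$ is the number of pairs of $F$ containing $v$, plus $1$ if the bag of $v$ is not a singleton. The \emph{weight} of $T$ is $\omega=m(V)$.
\end{definition}

Filling the bags with arbitrary cographs turns a draft into a cograph. For a node $t$, let $V_t$ be the union of the bags descending from $t$. We say that $t$ \emph{contains} the vertices of $V_t$. Let $N_t$ be the set of vertices $y\notin V_t$ such that $T(xy)=1$ for $x\in V_t$.

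At each internal node, the child containing more vertices is \emph{heavy} and the other is \emph{light}, ties being broken arbitrarily. The edges to heavy children partition the nodes into \emph{heavy paths}. A vertex is contained in at most $\log_2 n$ light nodes.

A \emph{slice} is a set of the form $V_c$, or $V_c\setminus V_a$ with $a$ below $c$. For $\mu:V\to\mathbb{Q}_{\geqslant0}$, let $\cl(\mu)$ be the union of the slices $R$ with $|R|\leqslant\mu(R)$. This set is computable in polynomial time. The next lemma is a form of the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem:cover}
$|\cl(\mu)|\leqslant4\mu(V)$.
\end{lemma}

\begin{proof}
Order $V$ by a depth-first traversal that visits light children first. Each $V_c$ is an interval. Let $R=V_c\setminus V_a$. If $|V_a|>|V_c|/2$, then $c$ and $a$ are on one heavy path, so $V_a$ is a suffix of $V_c$ and $R$ is an interval. Otherwise $|V_c|\leqslant2|R|$. Hence $\cl(\mu)$ is covered by intervals $I$ with $|I|\leqslant2\mu(I)$. A minimal family of such intervals covering it contains each vertex at most twice.
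\end{proof}

\section{Locating the critical vertices}\label{sec:critical}

In this section we fix a graph $G$ and a draft $T$ of weight $\omega$.

\subsection{A draft based marking procedure}

Let $B=\cl(8m)$. This set contains every vertex of positive mass, and in particular every bag that is not a singleton. A node $t$ is \emph{full} if $V_t\subseteq B$.

For a label $\sigma$ and a node $t$ we define two lists of vertices, with ties ordered arbitrarily.
\begin{itemize}
\item The \emph{upward list} consists of the vertices outside $V_t\cup B$ whose lca with $t$ has label $\sigma$, from the lowest lca to the highest.
\item The \emph{downward list} is obtained by following the heavy path down from $t$. At each node labelled $\sigma$, possibly $t$ itself, we append the vertices of its light child that are not in $B$.
\end{itemize}
Each ordered pair $(x,y)$ with $xy\in F$ has an \emph{anchor} for $\sigma$. Let $z$ be the lca of $x$ and $y$.
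\begin{itemize}
\item If $z$ has label $\sigma$, the anchor is the bag of $x$.
\item Otherwise, walk down towards $x$, starting at the child of $z$ that contains $x$. Stop at the first node that is a leaf, or is full, or has label $\sigma$ and contains $x$ in its light child. The anchor is the highest node of the walk that is on the same heavy path as its last node.
\end{itemize}

For each $\sigma$ separately, we select a set $Z_\sigma$ in two phases. In the first phase, each ordered pair in turn selects the first eight vertices not yet selected in the upward list of its anchor, or all of them if fewer remain. The second phase does the same with the downward lists. Finally, let
\[
A=B\cup Z_0\cup Z_1,\qquad \mu_0=8m+\mathbf{1}_A,\qquad X_0=\cl(\mu_0).
\]
Vertices outside $B$ form singleton bags, so $A\subseteq X_0$. We have $|B|\leqslant32\omega$ and $|Z_\sigma|\leqslant32|F|\leqslant16\omega$. Therefore
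\begin{equation}\label{eq:X0}
\mu_0(V)\leqslant72\omega\qquad\text{and}\qquad|X_0|\leqslant288\omega.
\end{equation}

\subsection{Comparing the draft with an optimal solution}\label{sec:gaps}

For the rest of Section~\ref{sec:critical}, let $p$ be a critical vertex outside $A$. Thus $m(p)=0$ and $\{p\}$ is a bag. Let $V'=V\setminus\{p\}$ and let $H$ be an optimal solution of $G-p$.

\begin{observation}\label{obs:account}
Let $Q\subseteq V$. If $G[V'\cup Q]$ has a solution of cost at most $\cost(H)-|Q\setminus\{p\}|/2+\lambda$, then $|Q|\leqslant2\lambda$.
\end{observation}

\begin{proof}
Such a solution costs at least $\cost(H)$ if $p\notin Q$, and at least $\cost(H)+1$ if $p\in Q$.
\end{proof}

Let $\Delta$ be the set of pairs $xy$ of $V'$, in distinct bags, with $H(xy)\neq T(xy)$. To \emph{reset} a pair is to give it its value in $T$, which is always allowed. Resetting a set $\Pi$ of pairs changes the cost by
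\begin{equation}\label{eq:reset}
2|\Pi\cap\Delta\cap F|-|\Pi\cap\Delta|.
\end{equation}
Adding $p$ with the neighbourhood given by $T$ costs nothing, and we regard this as resetting the pairs containing $p$. Pairs inside a bag are never reset.

A vertex of $V'$ is \emph{steady} if it is in no pair of $\Delta$. A node is \emph{live} if it contains a steady vertex, and \emph{dead} otherwise. A \emph{fork} is a node with two live children, and a \emph{$\sigma$-fork} is a fork labelled $\sigma$. The root is live. Indeed, otherwise resetting all pairs gives $n\leqslant4|F|$ by Observation~\ref{obs:account}, so that $p\in B$.

Consider a maximal downward path of live internal nodes that are not forks. Let $c$ be its first node, and let $a$ be the live child of its last node. The slice $R=V_c\setminus V_a$ is a \emph{gap}, with \emph{top} $c$ and \emph{lower end} $a$. The nodes of the path are the \emph{nodes of $R$}. Each has one dead child, and these children partition $R$. We write $R=R^0\cup R^1$, where $R^\sigma$ comes from the nodes labelled $\sigma$. The lower end is a fork or a leaf. The parent $b$ of $c$, if it exists, is a fork, called the \emph{upper end}.

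Gaps are pairwise disjoint, contain no steady vertex, and one of them contains $p$. A pair \emph{crosses} $R$ if it has one vertex in $V_a$ and the other outside $V_c$.

\begin{lemma}\label{lem:cut}
Let $W$ be the union of a family of gaps, and let $C$ be the set of pairs of $F\cap\Delta$ that cross at least one of them. Then $|W|\leqslant4m(W)+4|C|$.
\end{lemma}

\begin{proof}
Take a gap $R=V_c\setminus V_a$ of the family and a steady vertex $u\in V_a$. Form a cograph from the subtree of $T$ at $c$, using the current solution inside $V_a$ and inside the bags. Remove $V_c\setminus\{u\}$ from the current solution and substitute this cograph for $u$. Since $u$ is steady, the effect is to reset the pairs that meet $R$ or cross $R$. Steady vertices remain steady, so we can treat all gaps of the family in turn.

At least $|W\setminus\{p\}|/2$ pairs of $\Delta$ are reset, and at most $m(W)+|C|$ of them are in $F$. Apply~(\ref{eq:reset}) and Observation~\ref{obs:account}.
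\end{proof}

A gap is \emph{sparse} if it is not contained in $B$.

\begin{lemma}\label{lem:shape}
The following hold.
\begin{enumerate}
\item[(i)] A live internal node that is not full has a live heavy child.
\item[(ii)] A sparse gap has two ends, both forks. Its nodes and its lower end lie on one heavy path.
\item[(iii)] For a non-empty family of sparse gaps, $|W|<8|C|$, with $W$ and $C$ as in Lemma~\ref{lem:cut}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=V_c\setminus V_a$ be a gap whose top is not full. Lemma~\ref{lem:cut} gives $|R|\leqslant4m(V_c)$. If $|V_a|\leqslant|R|$, then $|V_c|\leqslant8m(V_c)$ and $c$ is full. So $|V_a|>|V_c|/2$, and $c$ and $a$ are on one heavy path. If $a$ were a leaf, it would be a bag of size at least two, and $|V_c|<2|V_a|\leqslant2m(V_c)$ would again make $c$ full. So $a$ is a fork.

A node as in (i) is a fork or a node of such a gap, which proves (i). If $R$ is sparse, then its top is not full and $|R|>8m(R)$. With Lemma~\ref{lem:cut} this gives (iii). In particular some pair crosses $R$, so $c$ is not the root, and (ii) follows.
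\end{proof}

An internal node containing a vertex $x$ is a \emph{$\sigma$-branch for $x$} if it has label $\sigma$ and its child not containing $x$ is live. If the child containing $x$ is live, this is the same as being a $\sigma$-fork.

\begin{observation}\label{obs:p4}
Let $xy\in\Delta$, and let $\ell$ be the label of the lca $z$ of $x$ and $y$. Below $z$, no $(1-\ell)$-branch for $x$ lies above an $\ell$-branch for $x$.
\end{observation}

\begin{proof}
Otherwise take steady vertices $u$ and $u'$ in the children not containing $x$ of the upper and of the lower branch, respectively. Then $y,x,u,u'$ is an induced path of $H$ if $\ell=0$, and of its complement if $\ell=1$.
\end{proof}

The next lemma explains the two selection phases. If it failed, we could find a family of gaps in which every crossing pair has selected eight vertices of its own.

\begin{lemma}\label{lem:selected}
If $R$ is a sparse gap with an end labelled $1-\sigma$, then $R^\sigma\subseteq B\cup Z_\sigma$.
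\end{lemma}

\begin{proof}
All lists, anchors and selections refer to $\sigma$. Suppose that $v_0\in R^\sigma\setminus(B\cup Z_\sigma)$. Let $w_0$ be the node of $R$ whose dead child contains $v_0$, and let $\pi$ be its heavy path. Let $I$ be the maximal subpath of $\pi$ that has lowest node $w_0$ and contains no $\sigma$-fork. Every node of $I$ has a live heavy child, so the nodes of $I$ labelled $\sigma$ have dead light children.

Call a vertex \emph{free} if it is outside $B$ and was not selected in the first phase. Let $w^*$ be the highest node of $I$ labelled $\sigma$ whose light child contains a free vertex $v^*$. It exists because $v_0$ is free. It is a node of a sparse gap $R^*$, with top $c^*$, whose nodes lie on $\pi$.

Call a node \emph{reachable} if it descends from $c^*$ along a path with no $\sigma$-fork. Let $\mathcal{R}$ be the family of sparse gaps with a reachable top, and let $W$ be their union. Then $R^*\in\mathcal R$, and
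\begin{equation}\label{eq:inW}
\text{every vertex outside $B$ in a dead child of a live reachable node belongs to $W$.}
\end{equation}
Every gap of $\mathcal{R}$ has an end labelled $1-\sigma$. For a gap other than $R^*$, this is its upper end. For $R^*$, either $R^*=R$, or its lower end is a fork on $I$.

Let $xy\in F\cap\Delta$ cross a gap $R'\in\mathcal{R}$ with top $c'$, lower end $a'$ and upper end $b'$, where $x\in V_{a'}$. The lca $z$ of $x$ and $y$ is an ancestor of $b'$. Let $t$ be the anchor of $(x,y)$. From now on, branches are branches for $x$. The node $w^*$ is above $a'$. Moreover, the path from $c^*$ to the parent of $a'$ has no $\sigma$-branch, because such a node would be a $\sigma$-fork.

We show that $(x,y)$ selected eight vertices of $W$. Different pairs select different vertices, so this contradicts Lemma~\ref{lem:shape}(iii).

\begin{claim}\label{claim:up}
If $t$ is below $w^*$ and the path from $c^*$ to the parent of $t$ has no $\sigma$-branch, then $(x,y)$ selected eight vertices of $W$ in the first phase.
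\end{claim}

\emph{Proof.} The free vertex $v^*$ is in the upward list of $t$. So $(x,y)$ selected eight vertices, all preceding $v^*$. Let $v$ be one of them. Its lca with $t$ has label $\sigma$ and descends from $w^*$. This lca is not a $\sigma$-branch, so its child containing $v$ is dead. Hence the lowest live node containing $v$ lies on the path from $w^*$ to the parent of $t$. That node is reachable, and (\ref{eq:inW}) applies.\hfill$\diamond$

\medskip
\emph{Case 1: $z$ has label $\sigma$.} An end of $R'$ labelled $1-\sigma$ differs from $z$, so it is a $(1-\sigma)$-branch below $z$. By Observation~\ref{obs:p4}, no descendant of $a'$ is a $\sigma$-branch. As $t$ is the bag of $x$, Claim~\ref{claim:up} applies.

\medskip
\emph{Case 2: $z$ has label $1-\sigma$.} Below $z$, no $\sigma$-branch lies above a $(1-\sigma)$-branch. We deduce two facts.

First, \emph{there is no $\sigma$-branch strictly between $z$ and $a'$}. The nodes of $R'$ are not branches, which settles the case $b'=z$. Otherwise both ends of $R'$ are below $z$. One of them is a $(1-\sigma)$-branch, and the fact follows again. As a consequence, the walk defining $t$ reaches $c'$. Indeed, a node above $c'$ is live and not full, so if the walk stopped there, that node would be a $\sigma$-branch by Lemma~\ref{lem:shape}(i).

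Second, \emph{there is no $\sigma$-branch strictly between $z$ and $t$}. Suppose that $w$ is one. The walk does not stop at $w$, so it moves to the heavy child of $w$. By the definition of $t$, it later moves to a light child. Let $w'$ be the first node below $w$ where it does so. Then $w'$ has label $1-\sigma$. The node $w$ is live, and no node from $w$ to $w'$ is full. Applying Lemma~\ref{lem:shape}(i) along this path shows that the heavy child of $w'$ is live. So $w'$ is a $(1-\sigma)$-branch below $w$, a contradiction.

If $t$ is below $w^*$, Claim~\ref{claim:up} now applies. Otherwise $t$ is an ancestor of $w^*$. Either $t$ is a node of $R^*$, or the walk visits $c^*$ after $t$. In both cases $t$ is on $\pi$, and by the first fact $t\in I$. The vertex $v_0$ is in the downward list of $t$ and was never selected. Thus in the second phase $(x,y)$ selected eight vertices preceding $v_0$. They are free, and they lie in light children of nodes of $I$ labelled $\sigma$. By the choice of $w^*$, these nodes descend from $w^*$, so they are reachable. The eight vertices are in $W$ by~(\ref{eq:inW}).
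\end{proof}

\subsection{Gaps whose ends have the same label}\label{sec:uniform}

By Lemma~\ref{lem:selected}, a sparse gap whose ends have different labels is contained in $A$. If both ends have label $\sigma$, then $R^{1-\sigma}\subseteq A$, and it remains to bound $|R^\sigma|$. We do so by a second exchange, which does not reset all the crossing pairs. We describe it for $\sigma=0$. The other case follows by complementing $G$, $H$ and the labels, which interchanges deletion and completion.

Let $R=V_c\setminus V_a$ be a sparse gap whose ends $a$ and $b$ have label $0$. Put $P=R^0$ and $S=R^1$. Since $S\subseteq A$, we have $p\notin S$. In $T$, the neighbours outside $R$ of a vertex of $P$ form the set $N_b$, and those of a vertex of $S$ form the set $N_b\cup V_a$.

Choose steady vertices $u,u'$ in the two children of $a$, and a steady vertex $u''$ in the sibling of $c$. In $H$, the common neighbours of $u,u''$ are the vertices of $K=N_b\cap V'$, and those of $u,u'$ are the vertices of $K\cup S$. By Observation~\ref{obs:common}, the cograph $H-P$ has a module $M$ containing $u$ and $u''$ with outside neighbourhood $K$. The vertices of $S$ are adjacent to $u$ but not to $u''$, so $S\subseteq M$. Then $Y=M\setminus S$ is a module of $H-R$ with outside neighbourhood $K$.

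\begin{observation}\label{obs:components}
In $H$, the neighbours in $Y$ of any $s\in S$ form a union of connected components of $H[Y]$.
\end{observation}

\begin{proof}
Suppose that $xy$ is an edge of $H[Y]$ and that $s$ is adjacent to $y$ but not to $x$. No vertex of $Y$ is adjacent to both $u$ and $u'$. If $x$ were adjacent to one of them, say $u$, then $x,u,s,u'$ would be an induced path. So $x$ is adjacent to neither, and $y\notin\{u,u'\}$. One of $u,u'$, say $u$, is not adjacent to $y$. Then $x,y,s,u$ is an induced path, a contradiction.
\end{proof}

For $Y_1\subseteq Y$ we define a cograph $H\langle Y_1\rangle$ on $V'\cup P$. Take the cograph described by the subtree of $T$ at $c$, with $H[Y_1]$ in place of $V_a$ and with the bags filled as in $H$. Form its disjoint union with $H[Y\setminus Y_1]$, and substitute the result for the module $Y$ of $H-R$. Compared with $H$, the changes are as follows:
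\begin{itemize}
\item the pairs that meet $P$ or lie inside $S$ are reset;
\item every vertex of $S$ has neighbourhood $K\cup Y_1$ in $V'\setminus R$;
\item the edges between $Y_1$ and $Y\setminus Y_1$ are removed.
\end{itemize}

\begin{lemma}\label{lem:uniform}
Let $R$ be a sparse gap with both ends labelled $\sigma$. Then $|R|\leqslant\mu_0(R)$ in each of the following cases: the set $R^{1-\sigma}$ is empty; the problem is edition; the problem is deletion and $\sigma=1$.
\end{lemma}

\begin{proof}
After complementation we may assume that $\sigma=0$, and the third case becomes completion. As $S\subseteq A$, it suffices to prove $|P|\leqslant4m(R)$. By Observation~\ref{obs:account}, we need a solution of cost at most $\cost(H)-|P\setminus\{p\}|/2+2m(R)$.

If $S=\emptyset$, then $H\langle\emptyset\rangle$ only resets the pairs meeting $P$, and (\ref{eq:reset}) applies.

For edition, choose $s\in S$ with the smallest number $d$ of pairs of $\Delta$ towards $V'\setminus R$. Let $Y_1$ be its neighbourhood in $Y$. By Observation~\ref{obs:components}, $H\langle Y_1\rangle$ differs from $H$ only on pairs that meet $R$ and join distinct bags. On these pairs, $H\langle Y_1\rangle$ disagrees with $T$ exactly $d|S|$ times, and $H$ does so at least $d|S|+|P\setminus\{p\}|/2$ times. Counting disagreements with $G$ instead of $T$ changes each count by at most $m(R)$.

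For completion, take $Y_1=Y\cap V_a$. Now every change is a reset. The pairs between $Y_1$ and $Y\setminus Y_1$ have value $0$ in $T$, so they are not in $F$. All other reset pairs meet $R$, and (\ref{eq:reset}) applies again.
\end{proof}

\begin{proposition}\label{prop:edition}
For cograph edge-edition, given a draft of weight $\omega$, one can compute in polynomial time a set of at most $288\omega$ vertices containing all critical vertices.
\end{proposition}

\begin{proof}
We take $X_0$, whose size is bounded in~(\ref{eq:X0}). It contains $A$. A critical vertex $p\notin A$ lies in a gap $R$. By Lemma~\ref{lem:selected}, this gap is sparse and its ends have the same label. By Lemma~\ref{lem:uniform}, $R\subseteq\cl(\mu_0)=X_0$.
\end{proof}

\begin{corollary}\label{cor:linear}
For cograph edge-edition, every graph $G$ has an induced subgraph with the same optimum and at most $576\,\opt(G)$ vertices.
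\end{corollary}

\begin{proof}
Take a minimal induced subgraph with the same optimum. All its vertices are critical. If it is not empty, a cotree of one of its optimal solutions is a draft of weight $2\,\opt(G)$.
\end{proof}

Disjoint unions of $P_4$'s show that this bound is optimal up to the constant.

\subsection{Additional marking for edge-deletion}

We now consider deletion. Call a gap \emph{hard} if it is sparse, both its ends have label $0$, and $R^1\neq\emptyset$. By Lemmas~\ref{lem:selected} and~\ref{lem:uniform}, all other gaps are contained in $X_0$. In a hard gap, copying the cheapest vertex of $S$ could add edges to $G$, so we need another choice of $Y_1$.

Let $R$ be a hard gap, with the notation of Section~\ref{sec:uniform}. Let $Y^+$ be the set of vertices of $Y$ adjacent in $H$ to all of $S$. It is a union of components of $H[Y]$. A vertex of $V_a\cap V'$ is not in $K$, so it is in $Y$ as soon as it has a neighbour in $M$. The steady vertices of $V_a$ are adjacent to all of the non-empty set $S$. Consequently,
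\begin{equation}\label{eq:plus}
\text{the steady vertices of $V_a$ and their $H$-neighbours in $V_a$ belong to $Y^+$.}
\end{equation}

Let $D=(Y\setminus Y^+)\cap V_a$. A vertex $x\in D$ is not steady, so its bag is dead or is not a singleton. We may therefore define $q(x)$ as the highest node containing $x$ that is dead or full. It is below $c$. Let $\mathcal{Q}$ be the set of these nodes. The sets $D_q=D\cap V_q$, for $q\in\mathcal{Q}$, partition $D$.

Call a node \emph{basic} if it is light, or if it is full and its parent is not. By Lemma~\ref{lem:shape}(i), every node of $\mathcal{Q}$ is basic.

If $q\in\mathcal{Q}$ is below $a$, let $f_q$ be the lowest fork above $q$, and put $j_q=|N_{f_q}\cap V_a|$. By~(\ref{eq:plus}), $f_q$ has label $0$. Otherwise $q$ is $a$ or a node of $R$, and we put $j_q=0$.

\begin{lemma}\label{lem:hard}
Every hard gap satisfies
\[
|R|\leqslant\mu_0(R)+8\sum_{q\in\mathcal{Q}}m(V_q)\,\frac{|S|}{j_q+|S|}.
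\]
\end{lemma}

\begin{proof}
We begin with two claims about a node $q\in\mathcal Q$.

\begin{claim}\label{claim:boundary}
Every edge $xv$ of $H$ with $x\in D_q$ and $v\notin D_q\cup K\cup S$ is in $F$. In particular, there are at most $m(V_q)$ such edges.
\end{claim}

\emph{Proof.} Since $xv\in E$, we must show that $T(xv)=0$. This is clear if $v\notin V_a$. If $v\in V_a$, then $v$ is in the component of $x$ in $H[Y]$, so $v\in D\setminus V_q$. The lca of $x$ and $v$ is then above $q$, hence live, and it descends from $a$. If its label were $1$, a steady vertex in it would be adjacent to $x$ or to $v$, contrary to~(\ref{eq:plus}).\hfill$\diamond$

\begin{claim}\label{claim:return}
$(j_q-1)|D_q|\leqslant m(V_q)$.
\end{claim}

\emph{Proof.} We may assume that $q$ is below $a$. Choose a steady vertex in each child of $f_q$. Neither is in $D$, and their common neighbours form the set $N=N_{f_q}\cap V'$. By Observation~\ref{obs:common}, $H-D_q$ has a module with outside neighbourhood $N$. Add $H[D_q]$ to this module by disjoint union. The result is a solution of $G-p$, because pairs of value $1$ in $T$ are edges of $G$.

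Since $K\cup S\subseteq N$, at most $m(V_q)$ edges of $H$ are lost, by Claim~\ref{claim:boundary}. The set $N\cap V_a$ has at least $j_q-1$ vertices. They are in $Y^+$ by~(\ref{eq:plus}), so they had no neighbour in $D_q$. Thus at least $(j_q-1)|D_q|$ edges are gained. The claim follows from the optimality of $H$.\hfill$\diamond$

\medskip
Let $Y_1$ be the union of $Y^+$ and of the sets $D_q$ with $j_q\leqslant|S|$. To pass from $H$ to $H\langle Y_1\rangle$, we reset some pairs that meet $R$, including all those that meet $P$. The remaining changes are edge removals of two kinds.
\begin{itemize}
\item If $j_q\leqslant|S|$, we remove the edges from $D_q$ to $Y\setminus Y_1$. There are at most $m(V_q)$ of them, by Claim~\ref{claim:boundary}.
\item If $j_q>|S|$, we remove the edges from $D_q$ to $S$. As $j_q\geqslant2$, there are at most $2m(V_q)|S|/j_q$ of them, by Claim~\ref{claim:return}.
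\end{itemize}
So $H\langle Y_1\rangle$ is a solution. Both bounds are at most $4m(V_q)|S|/(j_q+|S|)$. The lemma follows from~(\ref{eq:reset}), Observation~\ref{obs:account} applied to $P$, and $S\subseteq A$.
\end{proof}

\begin{proposition}\label{prop:deletion}
For cograph edge-deletion, given a draft of weight $\omega$, one can compute in polynomial time a set of $O(\omega\log^3n)$ vertices containing all critical vertices.
\end{proposition}

\begin{proof}
To \emph{spread} an amount $\lambda$ from a node $t$ other than the root, give $\lambda$ to one vertex in the sibling of $t$, and give $\lambda/j$ to the $j$-th vertex of $N_t$ for every $j$. Here $N_t$ is ordered from the lowest lca with $t$ to the highest. In total, $O(\lambda\log n)$ is given. Spreading from the root does nothing.

Suppose that $\mu_i$ and $X_i=\cl(\mu_i)$ are defined. For each basic node $q$, with parent $w$, let $\hat q$ be the highest ancestor of $w$ such that $V_{\hat q}\setminus V_w\subseteq X_i$. Spread $24m(V_q)$ from $q$ and the same amount from $\hat q$. Let $\mu_{i+1}$ be $\mu_i$ plus all the amounts given. We return $X_r$ for $r=\lceil\log_2n\rceil$. This construction does not depend on $p$ or $H$.

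A vertex is contained in at most $1+\log_2n$ basic nodes, so each round adds $O(\omega\log^2n)$ to $\mu_i(V)$. Lemma~\ref{lem:cover} gives the bound on $|X_r|$. As $A\subseteq X_0\subseteq X_r$, and a critical vertex $p\notin A$ lies in a gap, it remains to show that $X_r$ contains every hard gap. This follows from the next claim.

\begin{claim}
$X_i$ contains every gap $R$ with $|R^1|\geqslant n/2^i$.
\end{claim}

\emph{Proof.} There is no such gap for $i=0$. Assume the claim for $i$. Let $R=V_c\setminus V_a$ be a gap not contained in $X_i$, with $S=R^1$ of size at least $n/2^{i+1}$. Then $R$ is hard.

Suppose that $\lambda$ is spread from a node $t$ below $c$ that is an ancestor or a descendant of $a$. Then $R$ receives at least
\begin{equation}\label{eq:spread}
\lambda\,\frac{|S|}{|N_t\cap V_a|+|S|}.
\end{equation}
Indeed, if $t$ is an ancestor of $a$, the vertices of its sibling are in $R$. Otherwise the vertices of $S$ come right after those of $N_t\cap V_a$ in the order of $N_t$.

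Let $q\in\mathcal{Q}$, with parent $w$. We show that one of $q,\hat q$ is such a node $t$ and satisfies $|N_t\cap V_a|\leqslant j_q+2|S|$. If $q$ is not below $a$, or if $w=f_q$, then $t=q$ works. Otherwise the nodes strictly between $f_q$ and $q$ are live and are not forks. So they are nodes of a single gap $R'$, whose top $c'$ is a child of $f_q$. By~(\ref{eq:plus}), at each of these nodes labelled $1$, the child not containing $D_q$ is dead. Hence $|N_q\cap V_a|\leqslant j_q+|(R')^1|$.

If $|(R')^1|\leqslant2|S|$, then $t=q$ works. If not, then $R'\subseteq X_i$ by induction. As $V_{c'}\setminus V_w\subseteq R'$, the node $\hat q$ is an ancestor of $c'$. It is below $c$, because $R\subseteq V_c\setminus V_w$ and $R\not\subseteq X_i$. Finally $|N_{\hat q}\cap V_a|\leqslant|N_{c'}\cap V_a|=j_q$, so $t=\hat q$ works.

By~(\ref{eq:spread}), each $q\in\mathcal{Q}$ gives $R$ at least
\[
24m(V_q)\frac{|S|}{j_q+3|S|}\geqslant8m(V_q)\frac{|S|}{j_q+|S|}.
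\]
Lemma~\ref{lem:hard} now yields $|R|\leqslant\mu_{i+1}(R)$, and so $R\subseteq X_{i+1}$.\hfill$\diamond$

\end{proof}

\section{Almost linear kernels for cograph modification problems}\label{sec:kernels}

\subsection{Computing a draft}

We treat edition and deletion together. Let $\alpha=1$ for edition and $\alpha=\log n\log\log n$ for deletion. A \emph{splitting} of $G$ is a partition of $V$ together with a cograph whose vertices are the parts. It prescribes the adjacency of vertices in distinct parts, and we require the resulting changes to be allowed. Its \emph{cost} is the number of these changes. A vertex is \emph{untouched} by a solution if it has the same neighbourhood in the solution as in $G$.

\begin{lemma}\label{lem:pivot}
Let $v\in V$, let $S$ be its neighbourhood, and let $P=V\setminus(S\cup\{v\})$. In polynomial time one can compute a splitting whose parts are $\{v\}$, subsets of $S$ and subsets of $P$, with the following property. If $v$ is untouched by a solution $H$ of cost $\kappa$, then the splitting has cost $O(\alpha\kappa)$.
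\end{lemma}

\begin{proof}
The algorithm does not use $H$. For the analysis, fix a cotree of $H$ and let $h(x)$ be the distance in it from $v$ to the lca of $x$ and $v$. For $y\in P$ and $s\in S$ we have $h(y)\neq h(s)$, and $ys$ is an edge of $H$ exactly when $h(y)<h(s)$. Two vertices of $P$ adjacent in $H$ have the same value of $h$, and so do two vertices of $S$ non-adjacent in $H$.

\medskip
\emph{Deletion.} Build a digraph on $P\cup S$. For each edge $yx$ of $G-v$ with $y\in P$, add an arc $y\to x$ of weight $1$. For each non-edge $sx$ of $G-v$ with $s\in S$, add an arc $s\to x$ of large weight. The arcs between $P$ and $S$ are special. Removing all unit arcs destroys every cycle through a special arc. So a polynomially large weight ensures that Theorem~\ref{th:ENSS} removes only unit arcs.

The edges deleted by $H$ account for at most $2\kappa$ unit arcs. Along all other arcs $h$ does not decrease, and it increases along those that are special. Thus Theorem~\ref{th:ENSS} removes $O(\alpha\kappa)$ arcs.

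Let $C_1,\dots,C_r$ be the strong components of the remaining digraph, in topological order, and let $C_0=\{v\}$. Each of $C_1,\dots,C_r$ lies in $P$ or in $S$. For $i<j$, make $C_i$ and $C_j$ adjacent exactly when $C_j\subseteq S$. This defines a cograph. If it disagrees with $G$ on $x\in C_i$ and $x'\in C_j$, then $x'\to x$ is an arc that was removed. It is a unit arc, so the change is a deletion. The cost is therefore $O(\alpha\kappa)$.

\medskip
\emph{Edition.} Let $L$ be the set of edges of $H$ between $P$ and $S$. On each side, the neighbourhoods in $L$ are nested. Let $d(x)$ be the degree of $x$ in $L$, and let $d_G(x)$ be its number of neighbours in $G$ on the other side, $P$ or $S$.

Apply Theorem~\ref{th:KT} to $G[P]$, and separately to the complement of $G[S]$, with labels $0,\dots,n$ and costs $c(x,i)=|i-d_G(x)|$. We may assume that no label used exceeds the size of the other side, since truncating labels does not increase the cost. In each instance the labeling $d$ costs at most $\kappa$, so the computed labeling $\ell$ costs at most $2\kappa$. In particular,
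\begin{equation}\label{eq:degrees}
\sum_{y\in P}|\ell(y)-d(y)|\leqslant3\kappa\qquad\text{and}\qquad\sum_{s\in S}|\ell(s)-d(s)|\leqslant3\kappa.
\end{equation}
The parts are $\{v\}$ and the classes of $\ell$ in $P$ and in $S$. Parts in $P$ are made pairwise non-adjacent and parts in $S$ pairwise adjacent, at a total cost of at most $4\kappa$. The vertex $v$ keeps its neighbours.

It remains to choose the adjacencies between $P$ and $S$. Order both sides by non-increasing $\ell$, and write $S=\{s_1,s_2,\dots\}$ in this order. Let $L'$ join each $y\in P$ to the first $d(y)$ vertices of $S$. Let $e_1\geqslant e_2\geqslant\cdots$ be the values of $d$ on $S$. The neighbourhood of $s_i$ in $L'$ is the neighbourhood in $L$ of a vertex of degree $e_i$. Since neighbourhoods are nested,
\[
|L\vartriangle L'|=\sum_i|e_i-d(s_i)|\leqslant\sum_i|e_i-\ell(s_i)|+\sum_i|\ell(s_i)-d(s_i)|\leqslant6\kappa.
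\]
Here we used~(\ref{eq:degrees}) and the fact that sorting two sequences does not increase their $\ell_1$-distance.

Let $L_1$ join each $y\in P$ to the first $\ell(y)$ vertices of $S$. Then $|L\vartriangle L_1|\leqslant9\kappa$. Symmetrically, let $L_2$ join each $s\in S$ to the first $\ell(s)$ vertices of $P$, so that $|L\vartriangle L_2|\leqslant9\kappa$.

Join a part in $P$ to a part in $S$ when $L_1$ contains at least half of the pairs between them. Call $L_3$ the resulting set of edges. Between two given parts, membership in $L_1$ depends only on the vertex of $S$, and membership in $L_2$ only on the vertex of $P$. If their densities there are $\beta$ and $\gamma$, they disagree on a fraction
\[
\beta(1-\gamma)+\gamma(1-\beta)\geqslant\min(\beta,1-\beta)
\]
of the pairs. Hence $|L_1\vartriangle L_3|\leqslant|L_1\vartriangle L_2|\leqslant18\kappa$. The total cost is at most $4\kappa+18\kappa+9\kappa+\kappa=32\kappa$. The graph on the parts consists of a clique and an independent set with nested neighbourhoods, so it has no induced $P_4$.
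\end{proof}

The parts obtained in this way may be large. The next lemma cuts them further.

\begin{lemma}\label{lem:components}
Given a graph $\Gamma$, one can compute in polynomial time a partition of its vertices with the following property. If $\Gamma$ differs in $\kappa$ pairs from a cograph $J$ whose components have at most $s$ vertices each, then every part has at most $s+14\kappa$ vertices, and at most $6\kappa$ edges join distinct parts.
\end{lemma}

\begin{proof}
Let $\Gamma^2$ join the vertices at distance at most two in $\Gamma$. Connected cographs have diameter at most two. So two vertices untouched by $J$ are adjacent in $\Gamma^2$ exactly when they are in the same component of $J$. Every induced three-vertex path of $\Gamma^2$ thus contains one of the at most $2\kappa$ touched vertices.

Set aside the vertices of a maximal family of disjoint such paths. There are at most $6\kappa$ of them. The rest of $\Gamma^2$ is a disjoint union of cliques $C_1,\dots,C_r$, each of size at most $s+2\kappa$. If nothing remains, take $r=1$ and $C_1=\emptyset$.

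Apply Theorem~\ref{th:KT} to $\Gamma$ with labels $1,\dots,r$. A vertex of $C_i$ pays $1$ for a label other than $i$, and all other assignment costs are zero. The untouched vertices of a component of $J$ meet at most one $C_i$. Give the whole component that label, or any label if there is none. This labeling costs at most $2\kappa+\kappa$, so the computed one costs at most $6\kappa$. We return its classes. The class of $i$ has at most $|C_i|+6\kappa+6\kappa$ vertices.
\end{proof}

\begin{proposition}\label{prop:draft}
A draft of weight $O(\alpha\,\opt(G)\log n)$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
A graph with one vertex forms a bag. Suppose that $n\geqslant2$. For each vertex $v$, compute the splitting of Lemma~\ref{lem:pivot} and refine it as follows.
\begin{itemize}
\item A part $C\subseteq P$ is cut into pairwise non-adjacent parts by applying Lemma~\ref{lem:components} to $G[C]$.
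\item A part $C\subseteq S$ is cut into pairwise adjacent parts. For edition, we apply Lemma~\ref{lem:components} to the complement of $G[C]$. For deletion, we take the components of this complement, at no cost.
\end{itemize}
By substitution, the result is a splitting. Call it \emph{acceptable} if its cost is at most $n$ and its parts have at most $3n/4$ vertices each. If no $v$ gives an acceptable splitting, return the single bag $V$. Otherwise take a cheapest acceptable one. Recursively compute drafts of the subgraphs of $G$ induced by its parts, and attach them at the leaves of a binary cotree of the graph on the parts.

Let $H$ be an optimal solution and $\kappa=\opt(G)$.

\begin{claim}
If $n\geqslant56\kappa$, some vertex $v$ gives a splitting of cost $O(\alpha\kappa)$ whose parts have at most $3n/4$ vertices each.
\end{claim}

\emph{Proof.} In a cotree of $H$, take a lowest node containing more than $n/2$ vertices. It contains an untouched vertex $v$. Each subtree hanging off the path from $v$ to the root has at most $n/2$ leaves. Every component of $H[P]$, and every component of the complement of $H[S]$, lies in one of these subtrees. So Lemma~\ref{lem:components} produces parts of size at most $n/2+14\kappa\leqslant3n/4$, at a total additional cost of at most $6\kappa$. For deletion, the complement of $G[S]$ is a subgraph of the complement of $H[S]$, so the parts in $S$ have size at most $n/2$. Lemma~\ref{lem:pivot} bounds the rest of the cost.\hfill$\diamond$

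\medskip
It follows that the chosen splitting always costs $O(\alpha\kappa)$: use the claim if $n\geqslant56\kappa$, and the bound $n$ on its cost otherwise. Likewise, if no splitting is acceptable, then $n=O(\alpha\kappa)$.

The recursion has depth $O(\log n)$, and the calls at one depth are on disjoint sets. So the running time is polynomial, and (\ref{eq:super}) gives $|F|=O(\alpha\,\opt(G)\log n)$. By~(\ref{eq:super}) again, the bags that are not singletons have total size $O(\alpha\,\opt(G))$.
\end{proof}

We can now state the only reduction rule.

\begin{reduction}\label{rule}
Compute a draft by Proposition~\ref{prop:draft}. From it, compute a set $X$ containing all critical vertices, by Proposition~\ref{prop:edition} for edition or Proposition~\ref{prop:deletion} for deletion. If $X\neq V$, remove one vertex of $V\setminus X$.
\end{reduction}

The removed vertex is not critical, so the rule preserves the optimum. It is applied at most $n$ times, and a reduced graph is therefore obtained in polynomial time. The rule does not depend on $k$.

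\subsection{Cograph edge-edition}

\begin{theorem}\label{th:edition}
Cograph edge-edition has a kernel with $O(k\log k)$ vertices.
\end{theorem}

\begin{proof}
Let $G$ be reduced under Rule~\ref{rule}, with $\opt(G)\leqslant k$. Then $X=V$, so Propositions~\ref{prop:edition} and~\ref{prop:draft} give $n=O(k\log n)$. This implies $n=O(k^2)$, hence $\log n=O(\log k)$ and $n=O(k\log k)$. If the reduced graph satisfies this bound, we return it with parameter $k$. Otherwise the instance is negative, and we return $(P_4,0)$.
\end{proof}

\subsection{Cograph edge-deletion and edge-completion}

\begin{theorem}\label{th:deletion}
Cograph edge-deletion and cograph edge-completion have kernels with $O(k\log^5k\log\log k)$ vertices.
\end{theorem}

\begin{proof}
For deletion, let $G$ be reduced under Rule~\ref{rule}, with $\opt(G)\leqslant k$. Its draft has weight $O(k\log^2n\log\log n)$, so Proposition~\ref{prop:deletion} gives $n=O(k\log^5n\log\log n)$. We conclude as in Theorem~\ref{th:edition}. For completion, complement the graph, apply the kernel for deletion, and complement the result.
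\end{proof}

\section{Conclusion}

The three cograph edge modification problems have kernels whose number of vertices is linear up to polylogarithmic factors. We do not know whether these factors can be removed. For edition, Corollary~\ref{cor:linear} shows that an equivalent induced subgraph with linearly many vertices always exists, and the only loss is in computing the draft. A constant factor approximation algorithm, whose existence is listed as open in~\cite{LS26}, would give a linear vertex kernel through Proposition~\ref{prop:edition}. A draft of weight $O(\opt(G))$ would already suffice. For deletion and completion, a first question is whether the number of critical vertices is always linear in the optimum.

\end{document}
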